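\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\Unlearn}{\mathsf{Unlearn}}
\newcommand{\SQ}{\mathrm{SQ}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\poly}{\mathrm{poly}}

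\title{Exact Unlearning in Small Space Requires Statistical-Query Learnability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What must a learner remember so that it can later forget any part of its training set exactly? We study this question in the central model of Ghazi et al.\ (COLT 2023). A deterministic learner sees $n$ examples and keeps $s$ bits. When it is shown some examples to delete, it must return the output it would have produced on the others. For realizability testing, Cherapanamjeri et al.\ (COLT 2025) bounded $s$ from below by the eluder dimension of the hypothesis class. It was not known whether a polynomial in the eluder dimension suffices, or whether parities can be unlearned in small space.

We answer both questions in the negative. For every class of statistical query (SQ) dimension $N$, we prove that $s=\Omega(\sqrt{\min\{n,N\}})$. This holds for realizability testing, and for every learner, proper or not, whose training error is bounded away from $1/2$. For testing we also show that a small memory yields a distribution-free SQ algorithm. Cao and Yang (2015) used statistical queries as a way to make unlearning possible, and these results are a partial converse.

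The square root is optimal. Every randomized tester can be made exact at the cost of a factor $O(\sqrt{n\log|\cH|}\log n)$ in memory, where $\cH$ is the class. Hence parities on $d$ bits need $\sqrt n$ bits, up to $\poly(d)$ factors, for all $n\le 2^d$. Their eluder dimension is $d$, so the memory needed for exact unlearning can be exponential in the eluder dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Can a learner discard most of its training set and still honor every later request to delete examples from it? An \emph{exact} unlearning scheme must answer such a request with the very output that retraining would give. Storing the whole dataset always works, and the goal is to store much less.

Cao and Yang \cite{CY15}, who introduced machine unlearning, gave a general recipe. Suppose that an algorithm depends on its data only through a few fixed sums $\sum_i\phi(z_i)$, that is, through non-adaptive \emph{statistical queries} \cite{Kea98}. Then it is enough to keep these sums and to subtract the contribution of each deleted example.

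Ghazi, Kamath, Kumar, Manurangsi, Sekhari, and Zhang \cite{GKK+23} asked when space-efficient schemes exist at all. In their \emph{central} model the memory may be an arbitrary function of the dataset. A scheme for a class $\cH\subseteq\zo^{\cX}$ is \emph{space-efficient} if it keeps $\poly(\log n,\log|\cX|,\log|\cH|)$ bits on $n$ examples. They found such a scheme for thresholds, and ruled one out for point functions. They also defined a stronger \emph{ticketed} model, in which each example's owner keeps a short string and returns it upon deletion. Parities are among the classes that they could handle with tickets, but they gave no bound for parities in the central model.

Cherapanamjeri, Garg, Rajaraman, Sekhari, and Shetty \cite{CGR+25} studied \emph{realizability testing}, where the task is to say whether some hypothesis in $\cH$ fits the surviving examples. They proved a general lower bound on central memory in terms of the \emph{eluder dimension} \cite{RV13}. Their accompanying upper bound uses tickets. So it remained possible that the eluder dimension determines central memory up to polynomial factors.

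Parities on $\F_2^d$ are the natural test case. Their eluder dimension is only $d$, and Gaussian elimination learns them in $O(d^2)$ bits, yet they are hard for statistical queries. This leads to our main question:
\begin{center}
\emph{Does a small eluder dimension suffice for exact unlearning in small space?\\ Or is learnability by statistical queries necessary?}
\end{center}

\subsection{Our Results}

Our main result bounds central memory from below by the SQ dimension $\SQ(\cH)$, which characterizes weak learning by statistical queries under a fixed distribution \cite{BFJ+94}. A \emph{$\gamma$-weak learner} is a deterministic algorithm that maps each nonempty realizable dataset to a predictor with training error at most $1/2-\gamma$. The predictor need not lie in $\cH$. Every empirical risk minimizer is a $1/2$-weak learner.

\begin{theorem}\label{thm:main}
Let $N=\SQ(\cH)$ and $n\ge2$, and consider central schemes that keep $s$ bits on datasets of size at most $n$.
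\begin{enumerate}
\item Every scheme for a $\gamma$-weak learner, $0<\gamma\le1/2$, has $s\ge 2^{-16}\gamma^2\sqrt{\min\{n,N\}}-2$.
\item Every scheme for realizability testing has $s\ge 2^{-9}\sqrt{\min\{n,N\}}-1$.
\end{enumerate}
\end{theorem}

Taking $n=N\le|\cH|$ shows that a space-efficient scheme can exist only if $\SQ(\cH)\le\poly(\log|\cX|,\log|\cH|)$. This is so even if the learner is only required to have training error $0.49$. For example, DNF formulas and decision trees of size $d$ on $d$ variables have SQ dimension $d^{\Omega(\log d)}$ \cite{BFJ+94}, so no such learner for them has a space-efficient scheme.

For parities, Theorem~\ref{thm:main} is tight.

\begin{theorem}\label{thm:parity}
Let $\cH$ be the class of parities on $\F_2^d$, and let $2\le d\le n\le2^d$. Both for empirical risk minimization and for realizability testing, the optimal central memory is $\Omega(\sqrt n)$ and $O(d^{5/2}\sqrt n\log n)$ bits.
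\end{theorem}

With tickets, $O(d^2\log n)$ bits per party suffice for learning parities \cite{GKK+23}, so tickets give an exponential saving here. Theorem~\ref{thm:parity} also settles the dependence on the eluder dimension, up to the constant in the exponent.

\begin{corollary}\label{cor:eluder}
Among classes of eluder dimension $d$, the largest central memory needed on datasets of size $2^d$ is $2^{\Theta(d)}$, for both tasks.
\end{corollary}

The SQ dimension concerns one distribution at a time. For testing, we can go further and extract a single strong learner that works under all distributions. In general this is a strictly stronger conclusion \cite{Fel17}.

\begin{theorem}\label{thm:df}
Let $\eps\in(0,1)$. Suppose that realizability testing for $\cH$ has an $s$-bit central scheme on datasets of size at most $n$, where $n\ge4|\cX|+8(s+2)/\eps$. Then a randomized algorithm learns $\cH$ properly to error $\eps$ under every distribution, with probability at least $2/3$, using $\widetilde O\bigl(((s+2)/\eps)^3\log|\cX|\bigr)$ statistical queries of tolerance $\eps/(128(s+2))$.
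\end{theorem}

The condition on $n$ is harmless for a space-efficient scheme, whose memory depends only on $\log n$. Finally, the upper bound in Theorem~\ref{thm:parity} is an instance of a general derandomization. The \emph{version space} of a dataset is the set of hypotheses that fit it.

\begin{theorem}\label{thm:upper}
Let $|\cH|\ge2$ and $n\ge\max\{2,\log|\cH|\}$. Suppose that $\cH$ has a randomized tester with $r\ge1$ bits of memory on datasets of size at most $n+2|\cX|$. Then a deterministic central scheme with
\[
O\bigl(r\sqrt{n\log|\cH|}\,\log n+\log\log(2|\cX|)\bigr)
\]
bits recovers the version space of the survivors, for every dataset of size at most $n$ and every deletion request.
\end{theorem}

Here a randomized tester has public coins and may err with probability $1/3$ on each request. Parities have one with $r=O(d^2)$. So the factor $\sqrt n$ in Theorem~\ref{thm:upper} is necessary, and our lower bounds cannot be extended to schemes that sometimes err.

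We do not characterize the classes that have space-efficient schemes. Small SQ dimension is necessary, but for exact risk minimization it is not sufficient, as point functions show. All of our results concern space only, and place no limit on running time.

\subsection{Related Work}

\paragraph{Memory for unlearning.}
The closest works are \cite{GKK+23,CGR+25}, discussed above. For parities, the eluder bound of \cite{CGR+25} is linear in $d$, where we obtain $\Omega(2^{d/2})$. Radi\'c, Singhal, and Sanyal \cite{RSS26} bound the information that a model must retain to support approximate unlearning. Their bounds depend on the particular learning algorithm, whereas Theorem~\ref{thm:main} covers all weak learners for a class.

\paragraph{Statistical queries and limited resources.}
Local differential privacy \cite{KLN+11} and learning with few bits of communication per example \cite{SVW16} are both known to reduce to statistical queries. In those models the examples are processed separately. Here the learner sees all of its data at once. Memory--sample tradeoffs \cite{Raz19} give at most quadratic memory bounds for parities. The learner in Theorem~\ref{thm:df} follows the multiplicative-weights approach of Feldman \cite{Fel17} (see also \cite{HR10}). Our contribution there is to obtain the required distinguishing queries from an unlearning scheme.

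\paragraph{Sketching under deletions.}
Algorithms for sufficiently long streams of insertions and deletions can be turned into linear sketches \cite{LNW14,JLY26}. Bandekar, Sharma, and Velusamy \cite{BSV26} use this to characterize the randomized space complexity of Boolean satisfiability problems under deletions. These reductions do not apply to a central scheme, which handles one batch of insertions and one batch of deletions.

Khanna, Putterman, and Sudan \cite{KPS26} study graph connectivity after one batch of valid edge deletions, and two techniques in our proofs are theirs. The first is recursive halving, combined with a sketch that detects small one-sided differences and with a short list of random seeds \cite{New91}. We use it in Section~\ref{sec:upper}. The second is a certificate in the style of Lov\'asz \cite{Lov79}, made of tensor products of triangular $2\times2$ matrices that become rotations after a change of basis. We use it in Section~\ref{sec:collision}, with two extensions. We read the certificate as a bound on a collision probability, which is needed for learners that make errors. We also allow arbitrary rotations on some coordinates, which is needed for Theorem~\ref{thm:df}. All statements that we need are proved here.

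\subsection{Technical Overview}

Both bounds rest on one observation. Suppose that two datasets $S,S'$ have the same memory, and that every example of $S$ on which $h$ errs also occurs in $S'$, at least as often. Then we may delete these examples from either dataset. Afterwards $h$ fits what is left of $S$. So a scheme that reports the version space must make sure that $h$ fits what is left of $S'$ as well.

\subsubsection{Upper Bound}

We must prevent the errors of $h$ in $S'$ from strictly containing its errors in $S$. If the excess has size at most about $\sqrt n$, then about $\sqrt n$ independent runs of a randomized tester detect it, because there are few such sets to consider. A larger excess is still nonempty in a random half of the data, because halving changes counts by about $\sqrt n$. So we store the runs at every level of a recursive subsampling.

\subsubsection{Lower Bounds}

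\paragraph{Producing collisions.}
Let a string $a\in\zo^m$ select a dataset, and let $h,h'$ be two hypotheses. We want strings $a,b$ with equal memory, such that $b$ arises from $a$ by \emph{removing} examples on which $h$ and $h'$ agree and \emph{adding} examples on which they disagree. We make each change with probability about $\theta$. Up to scaling, the transition matrix is then a tensor product of rotations by $\pm\theta$, with signs given by the agreement pattern. If the patterns of different hypotheses are nearly orthogonal and $\theta m\ll\sqrt{\min\{m,N\}}$, the rotations nearly cancel on every eigenvector. It follows that $a$ and $b$ have equal memory with probability at least $2^{-s-1}$.

\paragraph{Ruling out collisions.}
Delete everything except the differences between $a$ and $b$. What survives of $a$ does not distinguish $h$ from $h'$, while what survives of $b$ lies where they disagree. The learner has to give the same answer in both cases. That answer was chosen without knowing whether the target is $h$ or $h'$, so for one of them it should fail on the survivors of $b$. The difficulty is that the failure must occur with probability $1-2^{-s-2}$, and symmetry only gives $1/2$. We close this gap by leaving a few extra examples undeleted and applying concentration of measure.

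\subsection{Open Questions}

\paragraph{1. Weak learning.} Does every class of polynomial SQ dimension have a weak learner with a space-efficient central scheme? This would make Theorem~\ref{thm:main} a characterization for weak learning.

\paragraph{2. Randomized testers.} Is the memory of randomized testers polynomial in the eluder dimension and $\log n$?

\paragraph{3. The exponent.} For classes of eluder dimension $d$, the worst-case memory lies between $\Omega(2^{d/2})$ and $O(2^d\log n)$. Which exponent is right for large $n$?

\subsection{Organization}

Section~\ref{sec:prelim} contains definitions and standard tools. Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:collision} proves two lemmas about arbitrary short memories. We apply them to learners in Section~\ref{sec:weak} and to testers in Section~\ref{sec:test}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Setting}

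The domain $\cX$ is finite, and $\cZ=\cX\times\zo$ is the set of \emph{examples}. A \emph{dataset} is a finite sequence of examples. A predictor $g:\cX\to\zo$ \emph{errs} on $(x,y)$ if $g(x)\ne y$, and \emph{fits} a dataset if it errs on none of its examples. A dataset is \emph{realizable} if some $h\in\cH$ fits it. For a set $I$ of positions, $S_I$ is the subsequence of $S$ on $I$, and $S_{-I}$ is the subsequence on the other positions.

\begin{definition}[Central scheme \cite{GKK+23}]
Let $\cA$ be a deterministic function of datasets. An \emph{$s$-bit central scheme} for $\cA$ is a pair of functions $\Mem$ and $\Unlearn$, where $\Mem$ takes values in $\zo^s$, such that
\[
\Unlearn(\Mem(S),S_I)=\cA(S_{-I})
\]
for every admissible dataset $S$ and every set $I$ of positions. If $\cA$ is a learner, the admissible datasets are the realizable ones of size at most $n$. In \emph{realizability testing}, $\cA(S)$ says whether $S$ is realizable, and all datasets of size at most $n$ are admissible.
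\end{definition}

Our lower bounds for testing hold even if $\Unlearn$ is also told the set $I$. A \emph{randomized tester} lets $\Mem$ and $\Unlearn$ share a random string, which is not counted as memory, and must be correct with probability at least $2/3$ for each pair $(S,I)$.

We fix an order on $\cZ$ and identify a multiset of examples with the sorted dataset that lists it. If $S$ is sorted, then so are $S_I$ and $S_{-I}$.

\subsection{Two Dimensions}

Write $\chi_h(x)=(-1)^{h(x)}$. The \emph{SQ dimension} $\SQ(\cH)$ is the largest $N$ for which there are a distribution $\nu$ on $\cX$ and $h_1,\dots,h_N\in\cH$ with $|\E_\nu[\chi_{h_i}\chi_{h_j}]|\le1/N$ for all $i\ne j$.

For a distribution $\mu$ on $\cZ$, write $\mu(\phi)=\E_{z\sim\mu}\phi(z)$, and let $\err_\mu(h)$ be the probability that $h$ errs. We call $\mu$ \emph{realizable} if $\err_\mu(h)=0$ for some $h\in\cH$. A \emph{statistical query} of tolerance $\tau$ is a function $\phi:\cZ\to[-1,1]$, and its answer is any number within $\tau$ of $\mu(\phi)$.

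The \emph{eluder dimension} is the length of the longest sequence of examples $(x_1,y_1),(x_2,y_2),\dots$ such that, for each $k$, two hypotheses fit the first $k-1$ examples and disagree at $x_k$.

The parities $x\mapsto\langle w,x\rangle$ on $\F_2^d$ are orthogonal under the uniform distribution, so their SQ dimension is $2^d$. Their eluder dimension is $d$, because the points $x_k$ must be linearly independent, and any basis works.

\subsection{Concentration Bounds}

Besides Hoeffding's inequality, we use two standard facts.

\begin{fact}[See \cite{McD98}]\label{fact:conc}
Let $F$ be a set of size at most $m$, and let $R\subseteq F$ contain each element independently with probability $p>0$. Put $r=pm$. Suppose that $f(R)$ changes by at most $1$ when one element is added or removed. Then for $0\le t\le2r$, each of the events $f\ge\E f+t$ and $f\le\E f-t$ has probability at most $e^{-t^2/(4r)}$.
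\end{fact}

\begin{proof}
Reveal the elements one at a time. Each martingale increment has absolute value at most $1$ and conditional variance at most $p$. Since $e^u\le1+u+u^2$ for $|u|\le1$, we get $\E e^{\lambda(f-\E f)}\le e^{\lambda^2r}$ for $|\lambda|\le1$. Apply Markov's inequality with $\lambda=\pm t/(2r)$.
\end{proof}

\begin{fact}[Symmetrization and contraction {\cite[Lemmas 26.2 and 26.9]{SB14}}]\label{fact:rad}
Let $\mathcal F$ be a finite family of real functions on $\cX$. Let $x_1,\dots,x_m$ be independent samples from $\nu$, and let $\xi_1,\dots,\xi_m$ be independent uniform signs. Then
\[
\E\max_{f\in\mathcal F}\sum_{l=1}^m|f(x_l)|\le m\max_{f\in\mathcal F}\E_\nu|f|+2\,\E\max_{f\in\mathcal F}\sum_{l=1}^m\xi_lf(x_l).
\]
\end{fact}

\section{An $\widetilde O(\sqrt n)$ Upper Bound}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper} and apply it to parities. The order of the examples plays no role, so we describe a dataset by its vector of counts $c\in\mathbb N^{\cZ}$. The main step is the following lemma.

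\begin{lemma}\label{lem:separating}
Under the assumptions of Theorem~\ref{thm:upper}, there is a function $\Mem$ of the stated length with the following property. Let $c,c'$ be datasets of size at most $n$ with $\Mem(c)=\Mem(c')$, and let $h\in\cH$. If $c(z)\le c'(z)$ for all $z$ on which $h$ errs, then $c(z)=c'(z)$ for all such $z$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $c$ be the dataset and let $q\le c$ be the counts of the deleted examples. The decoder chooses any dataset $c'\ge q$ of size at most $n$ with $\Mem(c')=\Mem(c)$. One exists, namely $c$. It outputs the version space of $c'-q$.

If $h$ fits $c-q$, then $c=q\le c'$ on the examples where $h$ errs. By Lemma~\ref{lem:separating}, $c'=q$ on these examples, so $h$ fits $c'-q$. The same argument applies with $c$ and $c'$ exchanged. So the two version spaces are equal. \qed

\subsection{Proof of Lemma~\ref{lem:separating}}

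Let $U=\cZ\times[n]$, and represent $c$ by the set $A=\{(z,k):k\le c(z)\}\subseteq U$. Let $E_h\subseteq U$ consist of the pairs $(z,k)$ such that $h$ errs on $z$. For $j\ge0$, put
\[
n_j=16n(2/3)^j,\qquad \Delta_j=\sqrt{2n_j\ln(2^{j+4}|\cH|)},\qquad
k_j=\bigl\lceil18\ln\bigl(2^{j+3}|\cH|(n+1)^{2\Delta_j}\bigr)\bigr\rceil .
\]
Let $L=O(\log n)$ be the least index with $n_L<1$.

A \emph{seed} consists of sets $U=U_0\supseteq U_1\supseteq\dots\supseteq U_L$ and, for each $j<L$, coins for $k_j$ runs of the randomized tester. In a random seed, $U_{j+1}$ keeps each element of $U_j$ independently with probability $1/2$, and all coins are independent.

Write $A_j=A\cap U_j$. The \emph{level-$j$ dataset} of $A$ has one example $z$ for each $(z,k)\in A_j$, together with one extra copy of every example in $\cZ$. Its size is at most $n+2|\cX|$.

A \emph{level-$j$ test} for $A$ is a pair $(h,Y)$ with $h\in\cH$, $Y\subseteq A_j\cap E_h$ and $|Y|\le2\Delta_j$. Its request deletes the examples that correspond to $(A_j\cap E_h)\setminus Y$, and also the extra copies on which $h$ errs. The survivors include $(x,h(x))$ for every $x\in\cX$. Hence they are realizable if and only if $Y=\emptyset$.

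A seed is \emph{good} for $A$ if:
\begin{enumerate}
\item $|A_j|\le n_j$ for all $j\le L$. In particular, $A_L=\emptyset$.
\item $\bigl||A_j\cap E_h|-2|A_{j+1}\cap E_h|\bigr|\le\Delta_j$ for all $j<L$ and $h\in\cH$.
\item For all $j<L$, a strict majority of the $k_j$ runs on the level-$j$ dataset answers each level-$j$ test correctly.
\end{enumerate}

\begin{claim}
For each $A$, a random seed is good with probability at least $1/4$.
\end{claim}

\begin{proof}
By Markov's inequality, item 1 fails with probability at most $\sum_j(3/4)^j/16\le1/4$.

Condition on a set $U_j$ with $|A_j|\le n_j$. The difference in item 2 is a sum of at most $n_j$ independent signs. It exceeds $\Delta_j$ in absolute value with probability at most $2e^{-\Delta_j^2/(2n_j)}=2^{-j-3}/|\cH|$. Summing over $h$ and $j$ gives at most $1/4$.

Given the sets $U_j$, there are at most $|\cH|(n+1)^{2\Delta_j}$ tests at level $j$. For each one, the majority fails with probability at most $e^{-k_j/18}$. So item 3 fails with probability at most $\sum_j2^{-j-3}\le1/4$.
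\end{proof}

There are at most $(|\cZ|+1)^n$ count vectors. By a union bound, some fixed list of $O(n\log|\cZ|)$ seeds contains a good seed for each of them. We let $\Mem(c)$ be the index of the first good seed, followed by the memories of all the runs at all levels.

The index takes $O(\log n+\log\log|\cZ|)$ bits. We have $\sum_j\Delta_j=O(\sqrt{n\log|\cH|})$, and $n\ge\log|\cH|$, so
\[
\sum_{j<L}k_j=O\Bigl(L^2+L\log|\cH|+\log n\sum_{j<L}\Delta_j\Bigr)=O\bigl(\sqrt{n\log|\cH|}\,\log n\bigr).
\]
This gives the stated length.

Now let $c,c'$ and $h$ be as in the lemma, and let $A,B$ represent $c,c'$. They use the same seed, which is good for both, and $A\cap E_h\subseteq B\cap E_h$. Put $Y_j=(B_j\setminus A_j)\cap E_h$. We show by downward induction that $Y_j=\emptyset$. This holds for $j=L$ by item 1. If $Y_{j+1}=\emptyset$, then $|A_{j+1}\cap E_h|=|B_{j+1}\cap E_h|$, and item 2 gives
\[
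|Y_j|=|B_j\cap E_h|-|A_j\cap E_h|\le2\Delta_j.
\]
So $(h,Y_j)$ is a level-$j$ test for $B$. Its request is the same as that of the test $(h,\emptyset)$ for $A$. The coins and the stored memories are also the same, so the two tests receive the same answers. By item 3, $Y_j=\emptyset$. The case $j=0$ is the lemma. \qed

\subsection{Parities}

\begin{claim}\label{clm:randParity}
For every bound on the dataset size, parities on $\F_2^d$ have a randomized tester with $(d+1)(d+2)$ bits of memory.
\end{claim}

\begin{proof}
View an example $z=(x,y)$ as a vector in $\F_2^{d+1}$. The parity $w$ errs on $z$ exactly when $\langle(w,1),z\rangle=1$. The coins supply independent uniform vectors $u_{z,k}\in\F_2^{d+2}$. We store the matrix
\[
\Phi(c)=\sum_{z\in\cZ}\sum_{k\le c(z)}z\,u_{z,k}^T .
\]
Given deleted counts $q\le c$, the decoder computes $\Phi(c)+\Phi(q)$, which is the same sum restricted to $q(z)<k\le c(z)$. The vector $(w,1)^T(\Phi(c)+\Phi(q))$ is zero if $w$ fits the survivors, and is uniform in $\F_2^{d+2}$ otherwise. The decoder accepts if this vector is zero for some $w$. By a union bound over $w$, it errs with probability at most $1/4$.
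\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}, given Theorem~\ref{thm:main}]
The lower bounds follow from $\SQ(\cH)=2^d\ge n$. For the upper bounds, apply Theorem~\ref{thm:upper} with Claim~\ref{clm:randParity}. The version space determines realizability. It also determines the lexicographically first hypothesis that fits, which is an empirical risk minimizer on realizable data.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eluder}]
Parities give the lower bound $\Omega(2^{d/2})$. For the upper bound, a class of eluder dimension $d$ has at most $2^d$ hypotheses (see \cite{Han24}). Indeed, while two hypotheses remain, we can choose a point where they disagree and give it the more popular label. This takes at least $\log_2|\cH|$ steps. Storing the number of errors of each hypothesis takes $2^d\lceil\log_2(n+1)\rceil$ bits, and lets us compute the version space after any deletion.
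\end{proof}

\section{Collisions in Short Memories}\label{sec:collision}

In this section, $M:\zo^m\to\zo^s$ is an arbitrary function. All random objects take finitely many values. We call a random vector $\alpha\in\R^m$ \emph{balanced} if
\[
\E|\langle\eta,\alpha\rangle|\le1/2\qquad\text{for every }\eta\in\{\pm1\}^m.
\]
We prove two lemmas. The first finds collisions between strings whose differences go in prescribed directions.

\begin{lemma}\label{lem:collision}
Let $\theta\in[0,1]$ and $p=\sin\theta/(1+\sin\theta)$. Let $\sigma\in\{\pm1\}^m$ be random, with $\theta\sigma$ balanced. Given $\sigma$, draw $a,b\in\zo^m$ independently in each coordinate $l$ as follows:
\begin{itemize}
\item with probability $p$, let $(a_l,b_l)$ be $(0,1)$ if $\sigma_l=1$, and $(1,0)$ if $\sigma_l=-1$;
\item otherwise, let $a_l=b_l$ be a uniform bit.
\end{itemize}
Then $\Pr[M(a)=M(b)]\ge2^{-s-1}$.
\end{lemma}

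The second lemma prescribes directions on only some of the coordinates. Say that $M$ is \emph{rigid on} $E\subseteq[m]$ if, whenever $M(a)=M(b)$ and $a_l\le b_l$ for all $l\in E$, we have $a_l=b_l$ for all $l\in E$.

\begin{lemma}\label{lem:rigid}
Let $\theta_1,\dots,\theta_m\in[0,1]$, and let $(E,\alpha)$ be a random pair with $E\subseteq[m]$ and $\alpha$ balanced. Suppose that in every outcome, $M$ is rigid on $E$, $\alpha_l=\theta_l$ for all $l\in E$, and $\sum_{l\in E}\theta_l\ge\Lambda$. Then $s\ge\Lambda/2-1$.
\end{lemma}

\subsection{Defining the Matrices}

Fix angles $\theta_1,\dots,\theta_m\in[0,1]$. Define unit vectors and rotations in $\R^2$ by
\[
v_{l,0}=\begin{pmatrix}1\\0\end{pmatrix},\qquad
v_{l,1}=\begin{pmatrix}\sin\theta_l\\\cos\theta_l\end{pmatrix},\qquad
\rho(t)=\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix}.
\]
Let $K_l(t)$ be the matrix with entries $\langle v_{l,u},\rho(t)v_{l,u'}\rangle$ for $u,u'\in\zo$. Then
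\begin{equation}\label{eq:K}
K_l(t)=\begin{pmatrix}\cos t&\sin(\theta_l+t)\\\sin(\theta_l-t)&\cos t\end{pmatrix},
\qquad
K_l(\theta_l)=\cos\theta_l\begin{pmatrix}1&2\sin\theta_l\\0&1\end{pmatrix}=K_l(-\theta_l)^T.
\end{equation}
Up to the factor $\cos\theta_l$, the last two matrices are those of \cite[Section 7]{KPS26}. For $\alpha\in\R^m$ and $C\subseteq\zo^m$, put
\[
\rho(\alpha)=\bigotimes_l\rho(\alpha_l),\qquad
\psi_C=\sum_{a\in C}\bigotimes_l v_{l,a_l},\qquad
\Gamma=\prod_l(1+\sin\theta_l).
\]
The Gram matrix of the vectors $\bigotimes_lv_{l,a_l}$ is $\bigotimes_lK_l(0)$. It is positive semidefinite, and its largest eigenvalue is $\Gamma$, attained by the all-ones vector. Therefore
\begin{equation}\label{eq:gram}
\Gamma\,|C|^2/2^m\le\|\psi_C\|^2\le\Gamma\,|C|.
\end{equation}
Finally, letting $C$ range over the fibers of $M$, define
\[
W(\alpha)=\frac1{2^m\Gamma}\sum_C\langle\psi_C,\rho(\alpha)\psi_C\rangle
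=\frac1{2^m\Gamma}\sum_{a,b:\,M(a)=M(b)}\ \prod_lK_l(\alpha_l)_{a_l,b_l}.
\]

\begin{claim}\label{clm:W}
If $\alpha$ is balanced, then $\E W(\alpha)\ge2^{-s-1}$.
\end{claim}

\begin{proof}
The vectors $(1,\pm\mathbf i)^T/\sqrt2$ are eigenvectors of $\rho(t)$, with eigenvalues $e^{\pm\mathbf it}$. Their tensor products form an orthonormal basis, indexed by $\eta\in\{\pm1\}^m$, in which every $\rho(\alpha)$ is diagonal with entries $e^{\mathbf i\langle\eta,\alpha\rangle}$. Let $\psi$ be a real vector with coefficients $\widehat\psi(\eta)$ in this basis. The number $\langle\psi,\rho(\alpha)\psi\rangle$ is real, and $\cos u\ge1-|u|$, so
\[
\E\langle\psi,\rho(\alpha)\psi\rangle=\sum_\eta|\widehat\psi(\eta)|^2\,\E\cos\langle\eta,\alpha\rangle\ge\|\psi\|^2/2.
\]
By \eqref{eq:gram}, $\E W(\alpha)\ge\frac12\sum_C(|C|/2^m)^2$. There are at most $2^s$ fibers, so this is at least $2^{-s-1}$ by Cauchy--Schwarz.
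\end{proof}

\subsection{Proof of Lemma~\ref{lem:collision}}

Take all $\theta_l=\theta$. By \eqref{eq:K}, the matrix $K_l(\theta\sigma_l)/(2+2\sin\theta)$ is $\cos\theta$ times the table of probabilities of $(a_l,b_l)$ given $\sigma$. Hence
\[
W(\theta\sigma)=(\cos\theta)^m\Pr[M(a)=M(b)\mid\sigma]\le\Pr[M(a)=M(b)\mid\sigma].
\]
Average over $\sigma$ and apply Claim~\ref{clm:W}. \qed

\subsection{Proof of Lemma~\ref{lem:rigid}}

Fix an outcome $(E,\alpha)$ and a fiber $C$. By \eqref{eq:K}, a pair $a,b\in C$ contributes to $\langle\psi_C,\rho(\alpha)\psi_C\rangle$ only if $a\le b$ on $E$. By rigidity, $a=b$ on $E$ for such a pair.

For $u\in\zo^E$, let $C_u$ be the set of strings in $C$ that equal $u$ on $E$, and let $\psi_u=\sum_{a\in C_u}\bigotimes_{l\notin E}v_{l,a_l}$. Let $\rho'=\bigotimes_{l\notin E}\rho(\alpha_l)$, which is an orthogonal matrix. Then
\[
\langle\psi_C,\rho(\alpha)\psi_C\rangle=\prod_{l\in E}\cos\theta_l\cdot\sum_u\langle\psi_u,\rho'\psi_u\rangle
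\le\sum_u\|\psi_u\|^2\le|C|\prod_{l\notin E}(1+\sin\theta_l).
\]
The last step is the upper bound in \eqref{eq:gram}, applied to the coordinates outside $E$. Now sum over $C$. Since $1+\sin\theta\ge1+\theta/2\ge2^{\theta/2}$ on $[0,1]$, we get
\[
W(\alpha)\le\prod_{l\in E}(1+\sin\theta_l)^{-1}\le2^{-\Lambda/2}.
\]
Together with Claim~\ref{clm:W}, this gives $s+1\ge\Lambda/2$. \qed

\section{A Lower Bound Against Weak Learners}\label{sec:weak}

In this section we prove the first part of Theorem~\ref{thm:main}. Let $\nu$ and $h_1,\dots,h_N$ witness the SQ dimension, and write $\chi_j=\chi_{h_j}$. Put
\[
m=\lfloor n/2\rfloor,\qquad\kappa=\sqrt{2/N}+2/\sqrt m\le\frac{4\sqrt3}{\sqrt{\min\{n,N\}}},\qquad\theta=\frac1{8m\kappa}\le1.
\]
If $\kappa>1/4$, both bounds in Theorem~\ref{thm:main} are negative. So we assume that $\kappa\le1/4$.

\subsection{Choosing the Points}

\begin{claim}\label{clm:points}
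There are $x_1,\dots,x_m\in\cX$, not necessarily distinct, such that for every $\eta\in\{\pm1\}^m$,
\[
\frac1N\sum_{j=1}^N\Bigl|\sum_{l=1}^m\eta_l\chi_j(x_l)\Bigr|\le\kappa m.
\]
\end{claim}

\begin{proof}
For $\tau\in\{\pm1\}^N$, let $f_\tau=\frac1N\sum_j\tau_j\chi_j$. The left side equals $\max_\tau\sum_l\eta_lf_\tau(x_l)$, which is at most $\max_\tau\sum_l|f_\tau(x_l)|$. Draw the points independently from $\nu$. Near-orthogonality gives $\E_\nu f_\tau^2\le2/N$, so $\E_\nu|f_\tau|\le\sqrt{2/N}$. Also,
\[
\E\max_\tau\sum_l\xi_lf_\tau(x_l)=\frac1N\sum_j\E\Bigl|\sum_l\xi_l\chi_j(x_l)\Bigr|\le\sqrt m.
\]
By Fact~\ref{fact:rad}, $\E\max_\tau\sum_l|f_\tau(x_l)|\le\kappa m$. Some choice of points achieves this bound.
\end{proof}

Fix these points. For $i,j\in[N]$, define
\[
\sigma^{ij}_l=-\chi_i(x_l)\chi_j(x_l),\qquad D_{ij}=\{l:h_i(x_l)\ne h_j(x_l)\},\qquad F_{ij}=[m]\setminus D_{ij}.
\]
Thus $\sigma^{ij}$ is $1$ on $D_{ij}$ and $-1$ on $F_{ij}$. The signs $-\chi_i(x_l)$ can be absorbed into $\eta$, so Claim~\ref{clm:points} gives
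\begin{equation}\label{eq:bal}
\frac1N\sum_{j=1}^N|\langle\eta,\theta\sigma^{ij}\rangle|\le\theta\kappa m=\frac18\qquad\text{for all }i\in[N]\text{ and }\eta\in\{\pm1\}^m.
\end{equation}
Call $i$ and $j$ \emph{far} if $|D_{ij}|\ge m/4$. When $\eta$ is the all-ones vector, \eqref{eq:bal} says that the average over $j$ of $\bigl|1-2|D_{ij}|/m\bigr|$ is at most $\kappa\le1/4$. By Markov's inequality, every $i$ is far from at least $N/2$ indices $j$.

\subsection{Choosing the Target}

Let $\cA$ be the learner. Put
\[
p=\frac{\sin\theta}{1+\sin\theta}\ge\frac\theta3,\qquad r=pm\ge\frac1{24\kappa},\qquad t=\frac{\gamma r}8,\qquad\delta=e^{-t^2/(4r)}=e^{-\gamma^2r/256}.
\]
For $T\subseteq[m]$, let $S^i_T$ be the multiset of examples $(x_l,h_i(x_l))$ with $l\in T$.

Consider a far pair $\{i,j\}$. If $T\subseteq F_{ij}$, then $S^i_T=S^j_T$, and we write $g_T$ for the output of $\cA$ on this dataset. We say that $T$ is \emph{against $i$} if $g_T(x_l)\ne h_i(x_l)$ for at least half of the indices $l\in D_{ij}$. At each such index, $g_T$ differs from exactly one of $h_i$ and $h_j$. So every $T\subseteq F_{ij}$ is against $i$ or against $j$.

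A set $R\subseteq F_{ij}$ is \emph{safe for $i$} if no $T$ with $R\subseteq T\subseteq F_{ij}$ and $|T\setminus R|\le2t$ is against $i$. Now let $R$ contain each element of $F_{ij}$ independently with probability $p$. We call the ordered pair $(i,j)$ \emph{hard} if it is far and $\Pr[R\text{ is safe for }i]\le\delta$.

\begin{claim}\label{clm:hard}
If $i$ and $j$ are far, then $(i,j)$ or $(j,i)$ is hard.
\end{claim}

\begin{proof}
Suppose that neither is. Let $f(R)$ be the Hamming distance from $R$ to the nearest set that is safe for $i$. Since $\Pr[f=0]>\delta$, Fact~\ref{fact:conc} gives $\E f<t$. Applying it again gives $\Pr[f\ge2t]\le\delta$. The sets that are safe for $j$ have probability greater than $\delta$, so one of them, say $R_j$, is within distance $2t$ of a set $R_i$ that is safe for $i$. The union $T=R_i\cup R_j$ has $|T\setminus R_i|\le2t$ and $|T\setminus R_j|\le2t$. So $T$ is against neither $i$ nor $j$, which is impossible.
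\end{proof}

At least $N^2/2$ ordered pairs are far, so at least $N^2/4$ are hard. Fix an index $i$ such that $J=\{j:(i,j)\text{ is hard}\}$ has size at least $N/4$. The target will be $h_i$.

\subsection{Finishing the Lower Bound}

For $a\in\zo^m$, let $S(a)$ be the multiset that has $1+a_l$ copies of $(x_l,h_i(x_l))$ for each $l\in[m]$. It is realizable and has size at most $n$. Let $M(a)=\Mem(S(a))$.

\begin{claim}\label{clm:swap}
Suppose that $M(a)=M(b)$, and let $R=\{l:a_l>b_l\}$ and $R'=\{l:a_l<b_l\}$. If $R\subseteq T\subseteq[m]\setminus R'$, then $\cA(S^i_T)=\cA\bigl(S^i_{(T\setminus R)\cup R'}\bigr)$.
\end{claim}

\begin{proof}
For each $l$, delete $1+a_l-\mathbf 1[l\in T]$ copies of $(x_l,h_i(x_l))$. From $S(a)$, this leaves $S^i_T$. From $S(b)$, it leaves $b_l-a_l+\mathbf 1[l\in T]$ copies for each $l$, and this number is the indicator of $l\in(T\setminus R)\cup R'$. So the request is valid for both datasets, and $\Unlearn$ receives the same input in both cases.
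\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Choose $j\in J$ uniformly and let $\sigma=\sigma^{ij}$. By \eqref{eq:bal} and $|J|\ge N/4$, the vector $\theta\sigma$ is balanced. Draw $a,b$ as in Lemma~\ref{lem:collision}, so that $\Pr[M(a)=M(b)]\ge2^{-s-1}$. We show that this probability is at most $2\delta$ for each fixed $j$.

Define $R$ and $R'$ as in Claim~\ref{clm:swap}. They are independent, and contain each element of $F_{ij}$ and of $D_{ij}$, respectively, with probability $p$. Except with probability $\delta$, the set $R$ is not safe for $i$. Condition on such an $R$, and fix a set $T$ against $i$ with $R\subseteq T\subseteq F_{ij}$ and $|T\setminus R|\le2t$. Let $V\subseteq D_{ij}$ be the set of indices where $g_T$ differs from $h_i$, so that $|V|\ge|D_{ij}|/2$. The function
\[
f(R')=|R'\cap V|-(1/2-\gamma)|R'|
\]
satisfies the hypothesis of Fact~\ref{fact:conc}, and $\E f\ge\gamma p|D_{ij}|\ge\gamma r/4=2t$. So $f(R')>t$, except with probability $\delta$. In that case
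\[
|R'\cap V|>(1/2-\gamma)|R'|+t\ge(1/2-\gamma)\,\bigl|(T\setminus R)\cup R'\bigr|.
\]
Thus $g_T$ has training error greater than $1/2-\gamma$ on the nonempty realizable dataset $S^i_{(T\setminus R)\cup R'}$. It cannot be the output of $\cA$ on that dataset. By Claim~\ref{clm:swap}, $M(a)\ne M(b)$.

We conclude that $2^{-s-1}\le2\delta$. Therefore
\[
s+2\ge\frac{\gamma^2r}{256}\ge\frac{\gamma^2}{6144\,\kappa}\ge2^{-16}\gamma^2\sqrt{\min\{n,N\}}.\qedhere
\]
\end{proof}

\section{Lower Bounds for Realizability Testing}\label{sec:test}

In this section we prove the second part of Theorem~\ref{thm:main}, and then Theorem~\ref{thm:df}. Fix an $s$-bit central scheme for realizability testing on datasets of size at most $n$. It may use the positions of the deleted examples. Both proofs rely on the following lemma.

\begin{lemma}\label{lem:test}
Let $m\le n/2$, let $z_1,\dots,z_m\in\cZ$, and let $\theta_1,\dots,\theta_m\in[0,1]$. For $h\in\cH$, let $E_h=\{l:h\text{ errs on }z_l\}$. Let $(h,\alpha)\in\cH\times\R^m$ be a random pair with finitely many values, such that:
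\begin{enumerate}
\item in every outcome, $\alpha_l=\theta_l$ for all $l\in E_h$, and $\sum_{l\in E_h}\theta_l\ge\Lambda$;
\item $\E|\langle\eta,\alpha\rangle|\le1/4$ for every $\eta\in\{\pm1\}^m$.
\end{enumerate}
Then $s\ge\Lambda/2-1$.
\end{lemma}

\begin{proof}
Take any point of $\cX$ and give it the label that $h$ is more likely to assign. This is an example $z_0$ that $h$ fits with probability at least $1/2$. Condition on this event. The vector $\alpha$ is then balanced.

Let $\bar z_l$ be $z_l$ with its label flipped. For $a\in\zo^m$, define
\[
S(a)=(w_1,\dots,w_m,\bar z_1,\dots,\bar z_m),\qquad
w_l=\begin{cases}z_l&\text{if }a_l=1,\\z_0&\text{if }a_l=0,\end{cases}
\]
and let $M(a)=\Mem(S(a))$. By Lemma~\ref{lem:rigid}, it suffices to show that $M$ is rigid on $E_h$ whenever $h$ fits $z_0$.

Suppose that $M(a)=M(b)$ and $a\le b$ on $E_h$. Delete position $l$ for each $l\in E_h$ with $a_l=1$, and delete position $m+l$ for each $l\notin E_h$. These positions hold the same examples in $S(a)$ and $S(b)$, so the two answers agree. The hypothesis $h$ fits the survivors of $S(a)$. Hence the survivors of $S(b)$ are realizable. If some $l\in E_h$ had $a_l<b_l$, they would contain both $z_l$ and $\bar z_l$, which no hypothesis fits. So $a=b$ on $E_h$.
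\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, Part 2}

Take $m,\kappa,\theta$ and the points $x_l$ from Section~\ref{sec:weak}. Let $z_l=(x_l,h_1(x_l))$ and $\theta_l=\theta$. Choose $j$ uniformly among the indices that are far from $1$, of which there are at least $N/2$. Let $h=h_j$ and $\alpha=\theta\sigma^{1j}$.

Then $E_h=D_{1j}$, so the first condition of Lemma~\ref{lem:test} holds with $\Lambda=\theta m/4=1/(32\kappa)$. The second follows from \eqref{eq:bal}. Hence
\[
s+1\ge\frac1{64\kappa}\ge2^{-9}\sqrt{\min\{n,N\}}.\tag*{$\square$}
\]

\subsection{Finding Distinguishing Queries}

We now turn to Theorem~\ref{thm:df}. Put $t=4(s+2)/\eps$ and $\beta=1/(4t)$. The assumption on $n$ says that $n\ge2(t+|\cZ|)$.

\begin{claim}\label{clm:distinguish}
Let $\nu$ be a distribution on $\cZ$ with $\err_\nu(h)\ge\eps/2$ for all $h\in\cH$. There is a distribution $Q_\nu$ on functions $\phi:\cZ\to\{\pm1\}$ such that, for every realizable $\mu$,
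\[
\Pr_{\phi\sim Q_\nu}\bigl[|\nu(\phi)-\mu(\phi)|\ge\beta/2\bigr]\ge\beta/4.
\]
\end{claim}

\begin{proof}
We first show that for every \emph{random} realizable distribution $\mu$ with finitely many values, some $\phi:\cZ\to\{\pm1\}$ has $\E|\nu(\phi)-\mu(\phi)|>\beta$. Suppose not. By convexity, $\E|\nu(\phi)-\mu(\phi)|\le\beta$ for all $\phi:\cZ\to[-1,1]$.

List each $z\in\cZ$ exactly $m_z=\lfloor t\nu(z)\rfloor+1$ times, obtaining $z_1,\dots,z_m$ with $m\le t+|\cZ|\le n/2$. For an index $l$ with $z_l=z$, put
\[
\theta_l=\frac{t\,\nu(z)}{m_z}\le1,\qquad\alpha_l=\frac{t\,(\nu(z)-\mu(z))}{m_z}.
\]
For each value of $\mu$, choose $h\in\cH$ with $\err_\mu(h)=0$. If $l\in E_h$, then $\mu(z_l)=0$, and so $\alpha_l=\theta_l$. Moreover,
\[
\sum_{l\in E_h}\theta_l=t\cdot\err_\nu(h)\ge2(s+2).
\]
Given $\eta\in\{\pm1\}^m$, let $\phi(z)$ be the average of $\eta_l$ over the indices with $z_l=z$. Then $\langle\eta,\alpha\rangle=t(\nu(\phi)-\mu(\phi))$, so $\E|\langle\eta,\alpha\rangle|\le t\beta=1/4$. Lemma~\ref{lem:test} now gives $s\ge s+1$, a contradiction.

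Next, consider the vectors $(|\nu(\phi)-\mu(\phi)|)_\phi$ for realizable $\mu$, with one coordinate for each $\phi:\cZ\to\{\pm1\}$. We have shown that their convex hull is disjoint from the convex set of vectors whose coordinates are all at most $\beta$. Take a separating hyperplane. Its normal is nonnegative, because the second set is unbounded below in every coordinate. Scale the normal to a probability vector $Q_\nu$. Then $\E_{\phi\sim Q_\nu}|\nu(\phi)-\mu(\phi)|\ge\beta$ for every realizable $\mu$. Since $|\nu(\phi)-\mu(\phi)|\le2$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:df}}

Let $\mu$ be the unknown realizable distribution. We use tolerance $\beta/8=\eps/(128(s+2))$. Put $T=1+32\ln|\cZ|/\beta^2$ and $k=\lceil(4/\beta)\ln(3T)\rceil$.

The algorithm maintains a distribution $\nu$ on $\cZ$, which is initially uniform. A query $\phi$ is \emph{useful} if its answer differs from $\nu(\phi)$ by at least $3\beta/8$. Each round goes as follows.
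\begin{enumerate}
\item If some $h\in\cH$ has $\err_\nu(h)<\eps/2$, query the indicator that $h$ errs. If this query is not useful, output $h$ and stop.
\item If there is no such $h$, make $k$ independent queries from $Q_\nu$. If none is useful, stop and fail.
\item Take a useful query $\phi$ from this round, and negate it if necessary so that its answer exceeds $\nu(\phi)$. Replace $\nu$ by the distribution $\nu'$ with $\nu'(z)\propto\nu(z)e^{\beta\phi(z)/4}$.
\end{enumerate}
Every query with $|\nu(\phi)-\mu(\phi)|\ge\beta/2$ is useful. So a hypothesis output in step 1 has $\err_\mu(h)<\eps/2+\beta/2\le\eps$. By Claim~\ref{clm:distinguish}, a given round fails with probability at most $(1-\beta/4)^k\le1/(3T)$.

In step 3 we have $\mu(\phi)-\nu(\phi)\ge\beta/4$. Writing $\lambda=\beta/4$, Hoeffding's lemma gives
\[
\KL(\mu\|\nu)-\KL(\mu\|\nu')=\lambda\mu(\phi)-\ln\nu(e^{\lambda\phi})\ge\lambda\bigl(\mu(\phi)-\nu(\phi)\bigr)-\frac{\lambda^2}2\ge\frac{\beta^2}{32}.
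\]
The divergence is nonnegative and starts at no more than $\ln|\cZ|$, so there are at most $T$ rounds. The algorithm therefore fails with probability at most $1/3$, and makes at most $Tk=\widetilde O(\beta^{-3}\log|\cX|)$ queries. \qed

\medskip
Theorem~\ref{thm:df} has no analogue for learners on realizable data. Let $\cH$ consist of the indicators of the empty set, the points and the lines of $\F_p^2$, for a prime $p$. Consider the learner that outputs the affine hull of the positive examples. Encode points as integers, and store this hull together with the number, the sum and the sum of squares of the positive examples. After a deletion, the three numbers show whether zero, one or several distinct positive points survive, and identify the point if there is one. If there are several, the hull is unchanged. This scheme uses $O(\log(np))$ bits, whereas distribution-free SQ learning of lines has complexity $p^{\Omega(1)}$ \cite{Fel17}.

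\end{document}
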